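\documentclass[11pt]{llncs}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\polygon}{\mathsf{polygon}}

\title{Parametric Closures by Merging Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The parametric closure problem asks for the optimal downsets of a partial order whose weights are linear functions of a parameter. Eppstein bounded the number of these downsets, and the time to compute their weights, for semiorders, series-parallel orders, and orders of bounded treewidth or width. We give short proofs of these theorems, with the same bounds. For semiorders, a single recurrence replaces the original quadtree construction, and it works for all interval orders. For series-parallel orders, merging sorted lists replaces splay trees and the dynamic finger theorem.
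\end{abstract}

\section{Introduction}

In a \emph{parametric optimization} problem the weights depend on a real parameter, and one asks for the optimum at every parameter value at once. If the dependence is linear, each feasible solution determines a line, and the optimal value is the upper envelope of these lines. There may be exponentially many lines, so the basic questions are how many of them reach the envelope and how quickly those can be found. The answers also apply to \emph{bicriterion} problems, which ask to maximize a quasiconvex function of two sums. See~\cite{NRTW} for a survey.

This paper revisits the answers that Eppstein~\cite{Epp} gave for the parametric version of the maximum closure problem~\cite{Pic}.

\subsection{Closures with varying weights}

Let $P$ be a partial order with $n$ elements. A set $D\subseteq P$ is a \emph{downset}, or \emph{closure}, if $x<y$ and $y\in D$ imply $x\in D$. Each element $x$ has a weight $w_x(\lambda)=p_x\lambda+q_x$, and we write $w(D)=\sum_{x\in D}w_x$. The \emph{parametric closure problem} is to construct the convex polygon
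\[
\polygon(P)=\operatorname{conv}\Bigl\{\,\sum_{x\in D}(p_x,q_x) : D\text{ is a downset of }P\Bigr\}.
\]
Its vertices give the maximum and minimum weight of a downset for every $\lambda$. Arithmetic operations and comparisons on real numbers are assumed to take constant time.

\subsection{Related work}

The closest work is Eppstein's paper~\cite{Epp}, and we know of no other proofs of its bounds. We keep its plan of describing the answer by a formula, its decomposition of series-parallel orders, and its use of separators for bounded treewidth. The link between formula size and the complexity of planar projections was later studied by Hrube\v{s} and Yehudayoff~\cite{HY}. For separators in other parametric problems, see Fern\'andez-Baca and Slutzki~\cite{FS}.

Two parts of~\cite{Epp} carry most of its difficulty, and we replace both.
\begin{itemize}
\item For semiorders, Eppstein maps downsets to a two-dimensional grid, decomposes the grid by a quadtree, and counts the squares crossed by two monotone curves. We index downsets by one integer and halve its range, as in a segment tree~\cite{BCKO}. The indexing is a form of the standard linear arrangement of the maximal antichains of an interval order~\cite{Fis}.
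\item For series-parallel orders, Eppstein stores polygons in splay trees that support implicit translations, and analyzes them by the dynamic finger theorem~\cite{CMSS,Col}. The earlier algorithm of Carlson and Eppstein for rooted trees~\cite{CE} also uses augmented search trees. We instead split the formula as in Brent's method for evaluating expressions~\cite{Bre} and in tree contraction~\cite{MR}. Related decompositions are used for $(\max,+)$-convolutions on trees~\cite{CMWW} and, for convex sequences, are folklore in programming contests. What makes the method efficient here is that its intermediate results have linear complexity (Lemma~\ref{lem:pair}).
\end{itemize}

\subsection{Polygons as envelopes}\label{sec:dual}

It is convenient to work with the function
\[
f_P(\lambda)=\max\{w(D)(\lambda): D\text{ is a downset of }P\}.
\]
A point $(p,q)$ of $\polygon(P)$ is a vertex of the upper hull exactly when it is the unique maximizer of $p\lambda+q$ for an open interval of values of $\lambda$. Thus the linear pieces of $f_P$, from left to right, list the vertices of the upper hull in order. Negating all weights gives the lower hull in the same way. It therefore suffices to bound the number of pieces of $f_P$, and the time to list them, for arbitrary weights.

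\subsection{New proofs}

We prove the following bounds, all of which match those of~\cite{Epp}. The extension to interval orders is not in that paper.
\begin{description}
\item[Semiorders and interval orders.] The polygon has $O(n\log n)$ vertices and can be constructed in time $O(n\log^2 n)$ (Theorem~\ref{thm:interval}).
\item[Series-parallel orders.] The bounds are $O(n)$ vertices and $O(n\log n)$ time (Theorem~\ref{thm:sp}).
\item[Bounded treewidth.] For treewidth $t$ they are $O(n^{t+2})$ and $O(n^{t+2}\log n)$. For polytrees they are $O(n^2)$ and $O(n^2\log n)$ (Theorem~\ref{thm:tw}).
\item[Bounded width.] For width $k$ there are $O(n^{k-1}+n\log n)$ vertices, and the time is larger by a factor of $\log n$ (Theorem~\ref{thm:width}).
\end{description}
The first two are the principal results of~\cite{Epp}. Our proofs of them use no outside theorem, and they are independent of each other once Section~\ref{sec:prelim} is in place.

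\section{Preliminaries: sums and maxima of envelopes}\label{sec:prelim}

\begin{definition}
An \emph{envelope} is the pointwise maximum of finitely many linear functions of $\lambda$. We store an envelope $f$ as the left-to-right list of its maximal linear pieces, and write $|f|$ for their number. The empty maximum $-\infty$ is an envelope with no pieces.
\end{definition}

\begin{lemma}[folklore]\label{lem:merge}
If $f$ and $g$ are envelopes, then $f+g$ and $\max(f,g)$ are envelopes with at most $|f|+|g|$ pieces, and can be computed in time $O(1+|f|+|g|)$.
\end{lemma}

\begin{proof}
We may assume that neither is $-\infty$. Merging the two lists divides the $\lambda$-axis into fewer than $|f|+|g|$ intervals on which both functions are linear. Compute the sum or maximum on each interval in constant time, and join adjacent collinear pieces. The sum has at most one piece per interval. Each piece of the maximum lies on the line of a piece of $f$ or $g$, and by convexity no line is used twice.\qed
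\end{proof}

\begin{definition}
A \emph{formula} is a rooted binary tree whose internal nodes are labeled $+$ or $\max$ and whose leaves are linear functions or $-\infty$. Its \emph{size} is its number of leaves, and its \emph{value} is the envelope that it computes.
\end{definition}

Induction on the tree gives the following.

\begin{corollary}\label{cor:size}
The value of a formula of size $N$ has at most $N$ pieces.
\end{corollary}

\section{Semiorders and interval orders}

\begin{definition}
An \emph{interval order} is given by real endpoints $\alpha_x<\beta_x$ for each element $x$, with $x<y$ exactly when $\beta_x\le\alpha_y$. A \emph{semiorder} with utilities $u_x$ and margin $\theta>0$ is the special case $\alpha_x=u_x$, $\beta_x=u_x+\theta$.
\end{definition}

\subsection{Indexing downsets by cuts}

Sort the $2n$ endpoints, putting right endpoints before left endpoints in case of ties. Let $l_x<r_x$ be the positions in $\{1,\dots,2n\}$ of the endpoints of $x$. Then $x<y$ exactly when $r_x<l_y$. We call the integers $0,\dots,2n$ \emph{cuts}.

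\begin{lemma}\label{lem:cut}
A set $D$ is a downset if and only if, for some cut $j$,
\[
\{x:r_x\le j\}\subseteq D\subseteq\{x:l_x\le j\}.
\]
\end{lemma}

\begin{proof}
If $j$ exists and $x<y\in D$, then $r_x<l_y\le j$, so $x\in D$. Conversely, for the empty downset take $j=0$. For any other downset take $j=l_y$, where $y\in D$ has the largest left endpoint. Then $r_x\le j$ implies $r_x<l_y$, so $x<y$ and $x\in D$.\qed
\end{proof}

Once the cut is fixed, each element is forbidden, optional, or required, independently of the others. Hence
\begin{equation}\label{eq:cuts}
f_P=\max_{0\le j\le 2n}\ \sum_{x\in P}c_x(j),
\qquad\text{where}\qquad
c_x(j)=\begin{cases}
0 & \text{if } j<l_x,\\
\max(0,w_x) & \text{if } l_x\le j<r_x,\\
w_x & \text{if } r_x\le j.
\end{cases}
\end{equation}

\subsection{Interval order algorithm}

We evaluate~\eqref{eq:cuts} by halving the range of cuts, moving each summand outside the maximum as soon as it stops depending on the cut.

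\begin{theorem}\label{thm:interval}
Let $P$ be an $n$-element semiorder given by its utilities, or more generally an interval order given by its endpoints. Then $\polygon(P)$ has $O(n\log n)$ vertices and can be constructed in time $O(n\log^2 n)$.
\end{theorem}

\begin{proof}
For a range $I=\{a,\dots,b\}$ of $m$ cuts, let $X(I)$ be the set of elements with an endpoint in positions $a+1,\dots,b$. There are fewer than $m$ of them. For every other element $x$, the envelope $c_x(j)$ is the same for all $j\in I$; call it $c_x(I)$. Define
\[
g_I=\max_{j\in I}\sum_{x\in X(I)}c_x(j).
\]
For the full range, $g_I=f_P$ by~\eqref{eq:cuts}. For a single cut, $g_I=0$. Otherwise split $I$ into halves $I_1$ and $I_2$. Since $X(I_h)\subseteq X(I)$,
\begin{equation}\label{eq:rec}
g_I=\max_{h\in\{1,2\}}\Bigl(g_{I_h}+\sum_{x\in X(I)\setminus X(I_h)}c_x(I_h)\Bigr).
\end{equation}
Each of the two sums has fewer than $m$ terms with at most two pieces apiece. By Lemma~\ref{lem:merge}, $|g_I|\le|g_{I_1}|+|g_{I_2}|+O(m)$, and therefore $|g_I|=O(m\log m)$.

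The terms of each sum can be read from the sorted endpoints in time $O(m)$, and added in pairs, as in merge sort, in time $O(m\log m)$. The three remaining operations in~\eqref{eq:rec} also take time $O(m\log m)$, by the bound on the number of pieces. The running time thus satisfies $T(m)\le T(\lfloor m/2\rfloor)+T(\lceil m/2\rceil)+O(m\log m)$, so $T(2n+1)=O(n\log^2 n)$. This also covers the initial sorting.\qed
\end{proof}

\section{Series-parallel partial orders}

\subsection{A formula of linear size}

\begin{definition}
A \emph{series-parallel order} is a single element, or is composed of two disjoint series-parallel orders $P_1$ and $P_2$. In a \emph{parallel} composition, the elements of $P_1$ are incomparable with those of $P_2$. In a \emph{series} composition, all of $P_1$ lies below all of $P_2$.
\end{definition}

In a parallel composition the two parts of a downset are chosen independently. In a series composition a downset either avoids $P_2$ or contains $P_1$. So, as observed in~\cite{Epp},
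\begin{equation}\label{eq:sp}
f_P=\begin{cases}
\max(0,w_x) & \text{if } P=\{x\},\\
f_{P_1}+f_{P_2} & \text{for a parallel composition},\\
\max\bigl(f_{P_1},\,w(P_1)+f_{P_2}\bigr) & \text{for a series composition}.
\end{cases}
\end{equation}
With each linear function $w(P_1)$ as a single leaf, this is a formula of size less than $3n$. The formula may be deep, however, and evaluating it from the leaves upward may take quadratic time.

\subsection{Evaluating unbalanced formulas}

We will cut a formula into parts and evaluate them separately. The part containing the root then has an unknown input.

\begin{definition}
An \emph{open formula} is a formula in which exactly one leaf is a variable $z$, ranging over $\mathbb{R}\cup\{-\infty\}$. This leaf counts toward the size. A formula without $z$ is \emph{closed}.
\end{definition}

\begin{lemma}\label{lem:pair}
For every open or closed formula $F$ of size $N$, there is a unique pair $(a,b)$ of envelopes such that $F$ computes $\max(a+z,b)$. Both $a$ and $b$ have at most $N$ pieces.
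\end{lemma}

\begin{proof}
If $F$ is closed, take $a=-\infty$ and let $b$ be its value. If $F$ is open, start with the pair $(0,-\infty)$ at the leaf $z$ and walk to the root. At each node, the child off the path is closed. If its value is $g$, the pair changes by the rule
\begin{equation}\label{eq:step}
(a,b)\mapsto(a+g,\ b+g)\quad\text{at a $+$ node},\qquad
(a,b)\mapsto(a,\ \max(b,g))\quad\text{at a $\max$ node}.
\end{equation}
At the root, $a$ is $0$ plus the values of some disjoint closed subformulas, and $b$ is the value of $F$ with $z$ replaced by $-\infty$. Each is the value of a formula of size at most $N$, so Corollary~\ref{cor:size} applies. The pair is unique because, at each $\lambda$, we have $b=\lim_{z\to-\infty}F(z)$ and $a=\lim_{z\to+\infty}(F(z)-z)$.\qed
\end{proof}

By uniqueness, the bound on the number of pieces holds however we compute the pair. We may therefore use a rule that repeats an operand, as~\eqref{eq:compose} below does, without the repetition accumulating in the sizes of the lists.

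\begin{lemma}\label{lem:eval}
The value of a closed formula of size $N\ge2$ can be computed in time $O(N\log N)$.
\end{lemma}

\begin{proof}
We compute the pair of an open or closed formula $F$ recursively. A single leaf takes constant time. If $F$ has size $N\ge2$, call a node \emph{heavy} if its subtree has more than $N/2$ leaves; the root is heavy and no leaf is. Let $v$ be the lowest heavy node if $F$ is closed, and the lowest heavy ancestor of $z$ if $F$ is open. Split $F$ into three parts:
\begin{itemize}
\item the open formula $F_0$ obtained by replacing the subtree of $v$ by a leaf $z$, and
\item the subtrees $F_1$ and $F_2$ at the children of $v$, named so that $F_2$ is closed.
\end{itemize}
Recursively compute their pairs $(a_0,b_0)$, $(a_1,b_1)$ and $(-\infty,g)$. Applying~\eqref{eq:step} to $(a_1,b_1)$ and $g$ gives the pair $(a,b)$ of the subtree of $v$. Substituting $\max(a+z,b)$ for the variable of $F_0$ shows that the pair of $F$ is
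\begin{equation}\label{eq:compose}
\bigl(a_0+a,\ \max(a_0+b,\,b_0)\bigr).
\end{equation}
By Lemmas~\ref{lem:merge} and~\ref{lem:pair}, these few merges take time $O(N)$, as does finding $v$. This is proportional to the number $N-1$ of internal nodes of $F$. The three parts have disjoint sets of internal nodes, all taken from $F$. So each level of the recursion takes time linear in the size of the original formula.

It remains to bound the depth. By the choice of $v$, both $F_0$ and $F_1$ have size at most $\lceil N/2\rceil$, and so does $F_2$ if $F$ is closed. If $F$ is open then $F_2$ may be larger, but $F_2$ is closed, so its own three parts have size at most $\lceil N/2\rceil$. Sizes therefore halve every two levels, and the depth is $O(\log N)$.\qed
\end{proof}

\subsection{Series-parallel algorithm}

\begin{theorem}\label{thm:sp}
Let $P$ be an $n$-element series-parallel order, given by its decomposition tree. Then $\polygon(P)$ has $O(n)$ vertices and can be constructed in time $O(n\log n)$.
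\end{theorem}

\begin{proof}
One upward pass through the tree computes the total weight of each subtree and writes down the formula~\eqref{eq:sp}, of size $O(n)$. Apply Corollary~\ref{cor:size} and Lemma~\ref{lem:eval}.\qed
\end{proof}

\section{Bounded treewidth}

For the two remaining classes it is now enough to write down a small formula. In both cases the input is the \emph{covering graph} $G$ of $P$, which has an arc from $y$ to $x$ when $x<y$ and no element lies between them. The downsets of $P$ are the vertex sets that no arc leaves. Treewidth and connected components refer to $G$ with its directions ignored, and $P$ is a \emph{polytree} order if this undirected graph is a tree.

\subsection{Branching on a separator}

For $S\subseteq P$, let $f_S$ be the maximum of $w(D)$ over the sets $D\subseteq S$ that no arc of the induced subgraph $G[S]$ leaves. Clearly $f_S$ is the sum of the corresponding functions for the components of $G[S]$. Also, for $v\in S$, let $R$ be the set of vertices reachable from $v$ in $G[S]$, and $U$ the set of vertices that can reach $v$ there; both include $v$. A feasible set either contains $R$ or avoids $U$, and in either case the only remaining constraints are the arcs among the other vertices. Thus
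\begin{equation}\label{eq:branch}
f_S=\max\bigl(w(R)+f_{S\setminus R},\ f_{S\setminus U}\bigr).
\end{equation}

\begin{lemma}[standard; see~\cite{RS}]\label{lem:sep}
If $G$ has treewidth $t$, every set $S$ of $m\ge1$ vertices has a subset $B$ of size at most $t+1$ such that each component of $G[S\setminus B]$ has at most $m/2$ vertices. If $G$ is a tree, one vertex suffices.
\end{lemma}

\begin{proof}
Root a tree-decomposition of $G[S]$ of width at most $t$. Let $B$ be a lowest bag whose subtree covers more than $m/2$ vertices. Each component of $G[S\setminus B]$ either lies among the vertices covered by one child subtree or avoids the vertices covered by the subtree of $B$. If $G[S]$ is a forest, root its trees and take a lowest vertex whose subtree has more than $m/2$ vertices, or any vertex if there is none.\qed
\end{proof}

\subsection{Treewidth algorithm}

\begin{theorem}\label{thm:tw}
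If the covering graph of $P$ has treewidth $t=O(1)$, then $\polygon(P)$ has $O(n^{t+2})$ vertices and can be constructed in time $O(n^{t+2}\log n)$. For polytree orders the bounds are $O(n^2)$ and $O(n^2\log n)$.
\end{theorem}

\begin{proof}
Let $s=t+1$, or $s=1$ for a polytree. To write a formula for $f_S$, with $|S|=m$, find the set $B$ of Lemma~\ref{lem:sep} by trying all sets of at most $s$ vertices. Since $G[S]$ has $O(m)$ arcs, this takes time $O(m^{s+1})$. Apply~\eqref{eq:branch} to each vertex of $B$ in turn, skipping vertices already removed. This expresses $f_S$ as a maximum of at most $2^s$ terms, each a linear function plus $f_{S'}$ for some $S'\subseteq S\setminus B$. Recurse on the components of each $G[S']$.

Start with $S=P$. The subproblems at depth $d$ have at most $n/2^d$ vertices each and at most $2^{sd}n$ vertices in total. In particular $d\le\log_2 n$, and there are $O(n^{s+1})$ subproblems altogether. Each contributes at most $2^s$ leaves to the formula. The time spent at depth $d$ is $O\bigl(2^{sd}n\,(n/2^d)^s\bigr)=O(n^{s+1})$. So we obtain a formula of size $O(n^{s+1})$ in time $O(n^{s+1}\log n)$, and Corollary~\ref{cor:size} and Lemma~\ref{lem:eval} apply.\qed
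\end{proof}

The bounds of~\cite{Epp} for generalized fences and incidence posets are special cases. The covering graph is a path in the first case, and a subdivision of a graph of bounded treewidth in the second.

\section{Bounded width}

The \emph{width} $k$ of $P$ is the largest number of pairwise incomparable elements. Its covering graph has at most $kn$ arcs, because the elements covered by any one element are pairwise incomparable. As in~\cite{Epp}, we begin by partitioning $P$ into $k$ chains $C_1,\dots,C_k$. For this preprocessing we use the following result~\cite{CCMRT}: in a directed acyclic graph $(V,E)$ of width $k$, one can find $k$ paths covering all vertices in time $O(k^3|V|+|E|)$. Assign each vertex to one of the paths containing it. We may assume $k\ge2$ by adding an empty chain.

Every downset has the form $A\cup Y_j$, where $A$ is a union of prefixes of $C_1,\dots,C_{k-1}$ and $Y_j$ consists of the first $j$ elements of $C_k$. There are $O(n^{k-1})$ choices of $A$.

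\begin{lemma}\label{lem:range}
For each $A$, the set $J_A=\{j: A\cup Y_j\text{ is a downset}\}$ is a possibly empty interval. For fixed $k$ it can be found in time $O(\log n)$, after linear preprocessing.
\end{lemma}

\begin{proof}
Let $d_h(x)$ count the elements $y\in C_h$ with $y\le x$. It is the maximum of $d_h$ over the elements covered by $x$, or the position of $x$ if $x\in C_h$, so one pass in topological order computes all these numbers. A union of prefixes of lengths $i_1,\dots,i_k$ is a downset exactly when $d_h(x)\le i_h$ for every $h$ and every top element $x$ of one of the prefixes. For $x\in A$, these conditions either do not involve $j=i_k$ or bound it from below. For the top element of $Y_j$, they hold for an initial segment of the values of $j$, which binary search finds.\qed
\end{proof}

\begin{theorem}\label{thm:width}
If $P$ has width $k=O(1)$, then $\polygon(P)$ has $O(N)$ vertices, where $N=n^{k-1}+n\log n$, and can be constructed from the covering graph in time $O(N\log n)$.
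\end{theorem}

\begin{proof}
Fix a family $\mathcal I$ of subintervals of $\{0,\dots,n\}$, and write each $J_A$ as the union of a subfamily $\mathcal I_A$. Discard the members of $\mathcal I$ that are never used. Then
\[
f_P=\max_{I\in\mathcal I}\Bigl(\max_{A:\,I\in\mathcal I_A}w(A)+\max_{j\in I}w(Y_j)\Bigr),
\]
a formula of size $\sum_A|\mathcal I_A|+\sum_{I\in\mathcal I}|I|$.

For $k=2$, use the dyadic intervals $\{i2^e,\dots,(i+1)2^e-1\}$. Their total length is $O(n\log n)$, and each $J_A$ is a union of $O(\log n)$ of them. For $k\ge3$, use all intervals whose length is a power of two, as in range-minimum tables~\cite{BF}. Their total length is $O(n^2)$, and each $J_A$ is a union of at most two of them, possibly overlapping. In both cases the formula has size $O(N)$. Lemma~\ref{lem:range} and prefix sums of the weights let us write it down in time $O(N\log n)$. Apply Corollary~\ref{cor:size} and Lemma~\ref{lem:eval}.\qed
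\end{proof}

\section{Conclusions}

For each of these classes, the optimal weight of a downset has a short formula in sums and maxima, and merging lists suffices to evaluate it. Our arguments do not decide whether the $O(n\log n)$ vertex bound is tight for semiorders, interval orders, or orders of width two.

\begin{thebibliography}{99}

\bibitem{BF}
M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited.
\emph{Proc. LATIN 2000}, pp. 88--94.

\bibitem{BCKO}
M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}, 3rd ed., Chapter~10. Springer, 2008.

\bibitem{Bre}
R.~P. Brent.
The parallel evaluation of general arithmetic expressions.
\emph{J. ACM} 21(2):201--206, 1974.

\bibitem{CCMRT}
M.~C\'aceres, M.~Cairo, B.~Mumey, R.~Rizzi, and A.~I. Tomescu.
Sparsifying, shrinking and splicing for minimum path cover in parameterized linear time.
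\emph{Proc. SODA 2022}. arXiv:2107.05717.

\bibitem{CE}
J.~Carlson and D.~Eppstein.
The weighted maximum-mean subtree and other bicriterion subtree problems.
\emph{Proc. SWAT 2006}. arXiv:cs/0503023.

\bibitem{Col}
R.~Cole.
On the dynamic finger conjecture for splay trees. Part II: The proof.
\emph{SIAM J. Comput.} 30(1):44--85, 2000.

\bibitem{CMSS}
R.~Cole, B.~Mishra, J.~Schmidt, and A.~Siegel.
On the dynamic finger conjecture for splay trees. Part I: Splay sorting $\log n$-block sequences.
\emph{SIAM J. Comput.} 30(1):1--43, 2000.

\bibitem{CMWW}
M.~Cygan, M.~Mucha, K.~W\k{e}grzycki, and M.~W{\l}odarczyk.
On problems equivalent to $(\min,+)$-convolution.
\emph{ACM Trans. Algorithms} 15(1), 2019. arXiv:1702.07669.

\bibitem{Epp}
D.~Eppstein.
The parametric closure problem.
\emph{ACM Trans. Algorithms} 14(1), 2018. arXiv:1504.04073.

\bibitem{FS}
D.~Fern\'andez-Baca and G.~Slutzki.
Parametric problems on graphs of bounded tree-width.
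\emph{J. Algorithms} 16(3):408--430, 1994.

\bibitem{Fis}
P.~C. Fishburn.
\emph{Interval Orders and Interval Graphs}. Wiley, 1985.

\bibitem{HY}
P.~Hrube\v{s} and A.~Yehudayoff.
Shadows of Newton polytopes.
\emph{Israel J. Math.} 256(1):311--343, 2023.

\bibitem{MR}
G.~L. Miller and J.~H. Reif.
Parallel tree contraction and its application.
\emph{Proc. FOCS 1985}, pp. 478--489.

\bibitem{NRTW}
L.~Nemesch, S.~Ruzika, C.~Thielen, and A.~Wittmann.
A survey of exact and approximation algorithms for linear-parametric optimization problems.
\emph{J. Global Optim.} 93:299--333, 2025.

\bibitem{Pic}
J.-C. Picard.
Maximal closure of a graph and applications to combinatorial problems.
\emph{Management Sci.} 22(11):1268--1272, 1976.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
\emph{J. Algorithms} 7(3):309--322, 1986.

\end{thebibliography}

\end{document}
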